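# A short proof of tight Lipschitz hardness for random polynomial equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari and Subag determined the least energy that a Lipschitz algorithm can reach on a system of Gaussian polynomial equations on the sphere. We give a short proof of their hardness theorem, including its extension to overlap concentrated algorithms. We condition on the success of the algorithm, reveal the coefficients along a Brownian motion, and follow the conditional mean of the output. Talagrand's transport inequality and Gordon's inequality then give the threshold differential inequality directly. We also identify the threshold with the known algorithmic energy by a direct calculation.

## 1. Introduction

### The model

Fix $\alpha>0$ and a polynomial $\xi(t)=\sum_k\xi_kt^k$ with nonnegative coefficients. Let $n=\lceil\alpha d\rceil$. We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. For $x\in\mathbb R^d$ put
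$$\psi(x)=\big(\sqrt{\xi_k}\,x^{\otimes k}\big)_k\in\mathbb R^N,\qquad\text{so that}\qquad\langle\psi(x),\psi(x')\rangle=\xi(\langle x,x'\rangle).$$
Let $G$ be an $n\times N$ standard Gaussian matrix. The polynomial system is $F(x)=G\psi(x)$, and its energy is $H(x)=\frac12|F(x)|^2$.

An *algorithm* is a measurable map $\mathcal A:\mathbb R^{n\times N}\to\mathbb S^{d-1}$. For $t\in[0,1]$, let $G,\tilde G$ be standard Gaussian matrices with entrywise correlation $t$, and set $\chi_{\mathcal A}(t)=\mathbb E\langle\mathcal A(G),\mathcal A(\tilde G)\rangle$. The algorithm is *$(\lambda,\nu)$ overlap concentrated* if, for every $t$,
$$\mathbb P\big(|\langle\mathcal A(G),\mathcal A(\tilde G)\rangle-\chi_{\mathcal A}(t)|\ge\lambda\big)\le\nu .$$

### The threshold

For $u\in\mathbb R$ and $a,\dot q,\dot a,\dot b\ge0$, define
$$\begin{aligned}\Phi(u,a;\dot q,\dot a,\dot b)&=\sup_{s>0}\Big\{\frac{\dot b}{2(1+as)}-su_+\dot a-\frac{\dot q}{2\alpha s}\Big\}\\&=\max_{\omega\ge0}\Big\{\omega\sqrt{\dot b}-\frac{\omega^2}2-\sqrt{\dot q\,(2u_+\dot a+a\omega^2)/\alpha}\Big\}.\end{aligned}\tag{1}$$
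Both lines equal the supremum over $(s,\omega)$ of $\omega\sqrt{\dot b}-\frac{\omega^2}2-\frac s2(2u_+\dot a+a\omega^2)-\frac{\dot q}{2\alpha s}$. By the first line, $\Phi$ is nonincreasing in $u$ and homogeneous of degree one in $(\dot q,\dot a,\dot b)$. By the second, where we may restrict to $\omega\le\sqrt{\dot b}$, it is continuous.

A *path* $\gamma=(p,q)$ is a pair of nondecreasing, absolutely continuous, $[0,1]$-valued functions of a parameter $\tau$. Along a path we write
$$a=p\,\xi'(q),\qquad b=p\,\xi(q),\qquad\Phi_\gamma(\tau,u)=\Phi(u,a;\dot q,\dot a,\dot b).$$
A *profile* is a nonconstant power series $\chi$ with nonnegative coefficients and $\chi(1)=1$. Its graph $\{(p,\chi(p)):0\le p\le1\}$ is a path. Let $U(\chi)$ be the final value of the solution of $\dot\phi=\Phi_\gamma(\tau,\phi)$ along this path, started from $0$. The solution exists by Carathéodory's theorem and is unique by Lemma 3 below. By homogeneity, $U(\chi)$ does not depend on the parametrization. Set
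$$\mathsf{ALG}=\inf_\chi U(\chi).$$

With $q$ as the parameter, this is the differential equation of [MS2], in the form given in its Appendix B.1, for the control $p=\chi^{-1}$. These controls belong to the class over which [MS2] takes its infimum. Our threshold is therefore at least theirs, and Section 5 shows that the two agree when $\xi(0)>0$.

### Results

**Theorem 1.** *Fix $\xi,\alpha$ and $\varepsilon>0$.*

*(a) There is $c>0$ such that, for all $d$ and $\nu$, every $(c,\nu)$ overlap concentrated algorithm satisfies*
$$\mathbb P\big(H(\mathcal A(G))/n\le\mathsf{ALG}-\varepsilon\big)\le(e^{-cd}+\sqrt\nu)/c .$$

*(b) For every $M>0$ there is $C>0$ such that every $M/\sqrt d$-Lipschitz algorithm satisfies*
$$\mathbb P\big(H(\mathcal A(G))/n\ge\mathsf{ALG}-\varepsilon\big)\ge1-e^{-Cn}/C .$$

To evaluate the threshold, assume as in [MS2] that $\xi(0)>0$ and that $\xi$ is nonconstant. (For constant $\xi$, every control gives the value $\xi/2$.) Let $g=\xi\xi'$. Let $q_*$ be the unique minimizer on $[0,1]$ of the convex function $g(q)/q$, whose value at $0$ is taken as a limit. Put
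$$\mathcal E(q,T)=\tfrac12\Big(\sqrt{\xi(q)}-\sqrt{T\xi'(q)/\alpha}\Big)_+^2,$$
and define a continuous function $e$ on $[0,1]$ by
$$e(q)=\mathcal E(q,q)\ \text{ on }[0,q_*],\qquad e'=\Phi(e,\xi';1,\xi'',\xi')\ \text{ on }[q_*,1].$$
For $\alpha\le1$, the number $e(1)$ is the energy $u_{\rm alg}(\alpha,\xi)$ attained by the algorithm of [MS1].

**Theorem 2.** *Under these assumptions, $\mathsf{ALG}=e(1)$.*

### Previous work and what is new

For $\alpha\le1$, Theorem 1(b) is the main theorem of Montanari and Subag [MS2, Theorem 1], and Theorem 2 is their Theorem 2. Their Theorem 3 is Theorem 1(a) with the bound $2e^{-cd}+2\nu^c$, which follows from ours by raising the probability to a small power. Theirs is the only earlier proof we know of.

Their proof uses the branching overlap gap method of Huang and Sellke [HS1, HS2]. It builds a tree of correlated systems and proves a uniform concentration theorem in the manner of Subag [Su]. It then Taylor expands each step, solves the resulting quadratic problem by free probability and strong convergence of random matrices, and bounds the discretization errors uniformly in the control. The threshold is evaluated by proving existence, continuity and concavity of optimal controls.

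The main contribution here is a simpler proof that uses none of these steps.

- Two conditionally independent copies of the system replace the tree.
- A transport coupling replaces uniform concentration.
- One application of Gordon's inequality, to a step of arbitrary length, replaces the Taylor expansions and the random matrix theory.
- A direct verification replaces the analysis of optimal controls.

The proof also allows every $\alpha>0$ and improves $\nu^c$ to $O(\sqrt\nu)$. It assumes no result of [MS1], [MS2] or the spin glass literature.

Several ideas are borrowed. Overlap concentration and the function $\chi_{\mathcal A}$ come from [HS1]. The principle that nearly orthogonal increments cannot exploit an adaptively chosen base point is from [Su, HS2]. Conditional means play the role of the averages over leaves in [MS2], and Huang, Sellke and Sun [HSS] use Brownian revelation of the disorder for the perceptron. Applying a transport inequality to a conditioned measure goes back to Marton [Ma]. Bounding the effect of an adaptive choice by its entropy appears in [RZ]. The two formulas (1), the optimal control and the test point $z_0$ in Section 5 are from [MS2].

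## 2. Preliminaries

In Sections 2 and 3, $C$ denotes constants that depend only on $\xi$ and $\alpha$.

### Gaussian tools

**Gordon's inequality** [Go]. Let $X_{w,z}$ and $Y_{w,z}$ be continuous centered Gaussian processes on a product of two compact sets. Suppose that $\mathbb E(X_{w,z}-X_{w',z'})^2\le\mathbb E(Y_{w,z}-Y_{w',z'})^2$ for all indices, with equality when $w=w'$. Then
$$\mathbb E\min_w\max_zX_{w,z}\ge\mathbb E\min_w\max_zY_{w,z}.$$

**Talagrand's inequality** [Ta]. For $t\le1$, let $\mu_t$ be the law of $\sqrt t\,G$. Any law $\pi$ can be coupled with $\mu_t$ so that the mean squared distance is at most $2\,\mathrm{KL}(\pi\|\mu_t)$, where $\mathrm{KL}$ is relative entropy.

We apply this to the conditional laws of a random matrix $W$ given a random variable $I$. (The couplings can be chosen measurably [Vi, Corollary 5.22].) From $(W,I)$ and fresh independent randomness we obtain a matrix $W^\circ$ such that
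$$W^\circ\sim\mu_t\text{ is independent of }I,\qquad\mathbb E|W-W^\circ|^2\le2\,\mathbb E\,\mathrm{KL}\big(\mathrm{Law}(W\mid I)\,\|\,\mu_t\big).\tag{2}$$

**A crude norm bound.** Split $W\in\mathbb R^{n\times N}$ into blocks $W^{(k)}$ by degree. Let $\|W\|_*$ be the maximum of $\langle y,W^{(k)}(x_1\otimes\dots\otimes x_k)\rangle$ over $k$ and over unit vectors $y,x_1,\dots,x_k$. Then $\|W\|_*\le|W|$. For $x,x'$ in the unit ball,
$$|W\psi(x)|\le C\|W\|_*,\qquad|W\psi(x)-W\psi(x')|\le C\|W\|_*|x-x'|.\tag{3}$$
Restricting each of the $k+1$ vectors to a $\frac1{2k+2}$-net loses at most a factor $2$. So for $W\sim\mu_t$, the norm $\|W\|_*$ is at most twice a maximum of $e^{Cd}$ centered Gaussians of variance at most $1$. Hence $\mathbb E\|W\|_*^2\le Cd$. By (2) with constant $I$, we get more generally
$$\mathbb E\|W\|_*^2\le Cd\qquad\text{whenever}\qquad\mathrm{KL}(\mathrm{Law}(W)\|\mu_t)\le d.\tag{4}$$

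### Differential inequalities

Call a function on a compact interval *tame* if it is the sum of a nondecreasing function and an absolutely continuous one. A tame $f$ is bounded and differentiable almost everywhere. It satisfies $f(\tau)-f(\sigma)\ge\int_\sigma^\tau\dot f$ for $\sigma\le\tau$.

**Lemma 3.** *Let $u$ be tame and $\phi$ absolutely continuous, with $u\ge\phi$ at the left endpoint. Let $D(\tau,\cdot)$ be nonincreasing and let $\eta\ge0$ be integrable. If $\dot u\ge D(\tau,u)-\eta$ and $\dot\phi\le D(\tau,\phi)$ almost everywhere, then $u\ge\phi-\int\eta$ everywhere.*

*Proof.* Let $f=u-\phi$ and suppose $f(\tau)<0$. Put $\sigma=\sup\{s\le\tau:f(s)\ge0\}$. Since $f$ has no downward jumps, $f(\sigma)\ge0$. On $(\sigma,\tau]$ we have $u<\phi$, so $\dot f\ge-\eta$ almost everywhere. Integrate. ∎

Parametrize the graph of a profile $\chi$ by $\tau\in[0,1]$ so that $p+q$ is affine in $\tau$. Then $p$ and $q$ are $2$-Lipschitz. Because $\chi$ is convex, $p$ is concave and $q$ is convex. By Arzelà–Ascoli, every sequence of such graphs has a uniformly convergent subsequence.

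**Lemma 4.** *Suppose the graphs $\gamma_j$ of profiles $\chi_j$ converge uniformly to a path $\gamma$. If $u$ is tame, $u(0)=0$ and $\dot u\ge\Phi_\gamma(\tau,u)$ almost everywhere, then $u(1)\ge\mathsf{ALG}$.*

*Proof.* Derivatives of convergent convex or concave functions converge almost everywhere. Since $\Phi$ is continuous, $\eta_j=|\Phi_{\gamma_j}(\tau,u)-\Phi_\gamma(\tau,u)|$ tends to $0$ boundedly and almost everywhere. Lemma 3 gives $u(1)\ge U(\chi_j)-\int\eta_j\ge\mathsf{ALG}-o(1)$. ∎

## 3. One step

In the next proposition, $A$ is the disorder revealed so far and $x$ is the current point. Then new disorder $B$ arrives, and the point moves to $x+v$.

Fix $p_0\le p_1$ and $q_0\le q_1$ in $[0,1]$. Put $h=q_1-q_0$, $a_i=p_i\xi'(q_i)$ and $b_i=p_i\xi(q_i)$. Limits are taken along a sequence $d\to\infty$.

**Proposition 5.** *Let $t_0\le t_1$ in $[0,1]$ depend on $d$, with $t_i\to p_i$. Let $(A,B)$ be random matrices whose joint law has relative entropy $o(d)$ with respect to $\mu_{t_0}\otimes\mu_{t_1-t_0}$. Let $\tilde B$ be a conditionally independent copy of $B$ given $A$. Let $x=x(A)$, $v=v(A,B)$ and $\tilde v=v(A,\tilde B)$ satisfy $|x|,|x+v|\le1$ and, in probability,*
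$$|x|^2\to q_0,\qquad|v|^2\to h,\qquad\langle x,v\rangle\to0,\qquad\langle v,\tilde v\rangle\to0.\tag{5}$$
*Then for all fixed $\beta,\omega\ge0$,*
$$\sqrt{\beta^2+\omega^2}\;\frac{\mathbb E|(A+B)\psi(x+v)|}{\sqrt n}\ \ge\ \beta\,\frac{\mathbb E|A\psi(x)|}{\sqrt n}+\omega\sqrt{b_1-b_0}-\sqrt{\frac h\alpha\big(\beta^2(a_1-a_0)+\omega^2a_1\big)}-o(1).\tag{6}$$

*Proof.* **Step 1: rounding.** By (3), (4) and Cauchy–Schwarz, we may move $x$ and $x+v$ within the unit ball by amounts that tend to $0$ in probability. This changes each side of (6) by $o(1)$.

Replace $x$ by a nearest point of norm $\sqrt{q_0}$. Then replace $v$ and $\tilde v$ by nearest points of the sphere
$$V=\{w\in\mathbb R^d:\ \langle w,x\rangle=0,\ |w|^2=h\}.$$
These moves tend to $0$ by (5). (If $q_0=0$, then $x=0$ and the orthogonality constraint is void.) Consequently
$$\delta:=(\mathbb E\langle v,\tilde v\rangle^2)^{1/2}+1/d\to0 .$$

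Fix $\delta$-nets of $\mathbb S^{d-1}$ and $\mathbb S^{n-1}$, of sizes at most $(1+2/\delta)^d$ and $(1+2/\delta)^n$. If $x\ne0$, apply to $x,v,\tilde v$ and $V$ the planar rotation that takes $x/|x|$ to a nearest net point. This moves each vector by at most $\delta$ and preserves inner products. Finally, choose $y=y(A)$ in the second net with
$$\big|A\psi(x)-|A\psi(x)|\,y\big|\le\delta\,|A\psi(x)| .$$
The pair $(x,y)$ is a function of $A$. For large $d$, its entropy is at most $Cd\log(1/\delta)$.

**Step 2: decoupling.** Apply (2) to $A$ with $I=(x,y)$. Apply it again, with independent auxiliary randomness, to $B$ with $I=A$. By the chain rule for relative entropy, we get $A^\circ\sim\mu_{t_0}$ and $B^\circ\sim\mu_{t_1-t_0}$ with
$$\mathbb E|A-A^\circ|^2\le Cd\log(1/\delta),\qquad\mathbb E|B-B^\circ|^2=o(d).$$
By construction, $(x,y)$, $A^\circ$ and $B^\circ$ are independent. Also, $A^\circ$ is conditionally independent of $v$ given $A$.

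For $w\in V$ define
$$\zeta(w)=\psi(x+w)-\psi(x),\qquad Z(w)=A^\circ\zeta(w)+B^\circ\psi(x+w).$$
Note that $\langle\zeta(w),\zeta(w')\rangle=\xi(q_0+\langle w,w'\rangle)-\xi(q_0)$. We claim that
$$\mathbb E\Big|(A+B)\psi(x+v)-|A\psi(x)|\,y-Z(v)\Big|=o(\sqrt d).\tag{7}$$
The vector inside the norm is
$$\big(A\psi(x)-|A\psi(x)|\,y\big)+(B-B^\circ)\psi(x+v)+(A-A^\circ)\zeta(v).$$
The first two terms have expected norm $o(\sqrt d)$. For the third, let $\Sigma=\mathbb E[\zeta(v)\zeta(v)^{\mathsf T}\mid A]$. Then
$$\mathbb E\big[|(A-A^\circ)\zeta(v)|^2\,\big|\,A,A^\circ\big]\le|A-A^\circ|^2\,|\Sigma|,\qquad\mathbb E|\Sigma|^2=\mathbb E\langle\zeta(v),\zeta(\tilde v)\rangle^2\le\xi'(1)^2\delta^2 .$$
By Cauchy–Schwarz, the third term has expected norm at most $C\sqrt{d\,\delta\log(1/\delta)}=o(\sqrt d)$. This proves (7).

The gradient of the old disorder is also negligible on average. Let $\ell(w)=\langle y,A^\circ\partial_w\psi(x)\rangle$ for $w\perp x$, where $\partial_w$ is the directional derivative. Differentiating $\langle\psi(x),\psi(x')\rangle=\xi(\langle x,x'\rangle)$ gives, for $w,w'\in V$,
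$$\langle\partial_w\psi(x),\partial_{w'}\psi(x)\rangle=\langle\partial_w\psi(x),\zeta(w')\rangle=\xi'(q_0)\langle w,w'\rangle.\tag{8}$$
The linear functional $\ell$ is determined by $(A,A^\circ)$, and $\mathbb E|\ell|^2\le Cd$ by (3) and (4). Since $\mathbb E\big|\mathbb E[v\mid A]\big|^2=\mathbb E\langle v,\tilde v\rangle\le\delta$, we get
$$|\mathbb E\,\ell(v)|=\big|\mathbb E\,\ell(\mathbb E[v\mid A])\big|\le C\sqrt{d\delta}=o(\sqrt d).\tag{9}$$

**Step 3: Gordon's inequality.** For $w\in V$ and unit vectors $z\perp y$, put
$$X_{w,z}=\beta\big(\langle y,Z(w)\rangle-\ell(w)\big)+\omega\langle z,Z(w)\rangle .$$
Testing against the vectors $\beta y+\omega z$ gives
$$\sqrt{\beta^2+\omega^2}\,\Big||A\psi(x)|\,y+Z(v)\Big|\ \ge\ \beta|A\psi(x)|+\beta\ell(v)+\min_w\max_zX_{w,z}.\tag{10}$$

Condition on $(x,y)$. Then $X$ is a centered Gaussian process. Write $R=\langle w,w'\rangle$ and $\rho=\langle z,z'\rangle$. By (8), its covariance is $\beta^2\kappa_\circ(R)+\omega^2\rho\,\kappa(R)$, where
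$$\kappa(R)=t_1\xi(q_0+R)-t_0\xi(q_0),\qquad\kappa_\circ(R)=\kappa(R)-t_0\xi'(q_0)R .$$
Both polynomials have nonnegative coefficients. Any such polynomial $f$ satisfies $0\le f(h)-f(R)\le f'(h)(h-R)$ for $|R|\le h$. With $\sigma^2=\beta^2\kappa_\circ'(h)+\omega^2\kappa'(h)$, it follows that
$$\begin{aligned}\tfrac12\mathbb E(X_{w,z}-X_{w',z'})^2&=\beta^2\big(\kappa_\circ(h)-\kappa_\circ(R)\big)+\omega^2\rho\big(\kappa(h)-\kappa(R)\big)+\omega^2\kappa(h)(1-\rho)\\&\le\sigma^2(h-R)+\omega^2\kappa(h)(1-\rho),\end{aligned}$$
with equality when $w=w'$. The last line equals $\frac12\mathbb E(Y_{w,z}-Y_{w',z'})^2$ for
$$Y_{w,z}=\sigma\langle g_1,w\rangle+\omega\sqrt{\kappa(h)}\,\langle g_2,z\rangle,$$
where $g_1,g_2$ are independent standard Gaussian vectors. Gordon's inequality gives
$$\mathbb E\min_w\max_zX_{w,z}\ \ge\ \omega\sqrt{\kappa(h)\,n}-\sigma\sqrt{hd}-o(\sqrt d).$$
Finally, $\kappa(h)\to b_1-b_0$, $\kappa'(h)\to a_1$ and $\kappa_\circ'(h)\to a_1-a_0$. Take expectations in (10), use (7) and (9), and divide by $\sqrt n$. ∎

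## 4. Proof of Theorem 1

Suppose (a) fails for $c=1/j$, for every integer $j\ge2$. Then for each $j$ there are $d$, $\nu$ and a $(1/j,\nu)$ overlap concentrated algorithm $\mathcal A$ whose success event
$$S=\{H(\mathcal A(G))/n\le\mathsf{ALG}-\varepsilon\}$$
has probability greater than $j(e^{-d/j}+\sqrt\nu)$. Hence $d\to\infty$ as $j\to\infty$, and
$$\log(1/\mathbb P(S))\le d/j,\qquad\sqrt\nu/\mathbb P(S)\le1/j.\tag{11}$$

**The path.** The Hermite expansion gives $\chi_{\mathcal A}(t)=\sum_kt^k\,\mathbb E|\mathcal A_k(G)|^2$, where $\mathcal A_k$ is the component of $\mathcal A$ of degree $k$. So $\chi_j(t)=(1-1/j)\chi_{\mathcal A}(t)+t/j$ is a profile. Pass to a subsequence along which the graphs $\gamma_j$ converge uniformly to a path $\gamma=(p,q)$.

**The martingale.** Realize $G$ as the endpoint of a matrix Brownian motion $(G_t)_{t\le1}$ with filtration $(\mathcal F_t)$. Let
$$\mathbb Q=\mathbb P(\,\cdot\mid S),\qquad m_t=\mathbb E_{\mathbb Q}[\mathcal A(G_1)\mid\mathcal F_t].$$
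Since $S$ depends only on $G_1$, the process $(G_t)$ is still Markov under $\mathbb Q$, and $m_t$ is a function of $G_t$. By (11), $\mathrm{KL}(\mathbb Q\|\mathbb P)=o(d)$.

Consider two copies of the process that agree up to time $t$ and are conditionally independent afterwards. We mark the second copy with a tilde. Let $\mathbb P_t$ and $\mathbb Q_t$ be the laws of this pair, built from $\mathbb P$ and from $\mathbb Q$. Then
$$\frac{d\mathbb Q_t}{d\mathbb P_t}=\frac{\mathbf 1_S\mathbf 1_{\tilde S}}{\mathbb P(S)\,\mathbb P(S\mid\mathcal F_t)} .$$
This density has second moment at most $\mathbb P(S)^{-2}$, because $\mathbb P_t(S\cap\tilde S\mid\mathcal F_t)=\mathbb P(S\mid\mathcal F_t)^2$. By Cauchy–Schwarz and (11), an event of $\mathbb P_t$-probability at most $\nu$ has $\mathbb Q_t$-probability at most $1/j$. Under $\mathbb P_t$ the two endpoints have correlation $t$, so overlap concentration gives
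$$\mathbb E_{\mathbb Q_t}\big|\langle m_1,\tilde m_1\rangle-\chi_j(t)\big|\le4/j.$$
For $s,s'\ge t$, the overlap $\langle m_s,\tilde m_{s'}\rangle$ is the conditional expectation of $\langle m_1,\tilde m_1\rangle$ given $\mathcal F_s$ and $\tilde{\mathcal F}_{s'}$. Therefore
$$\mathbb E_{\mathbb Q_t}\big|\langle m_s,\tilde m_{s'}\rangle-\chi_j(t)\big|\le4/j\qquad\text{for all }s,s'\ge t.\tag{12}$$

**The differential inequality.** Let $t(\tau)$, which depends on $j$, be the first coordinate of $\gamma_j(\tau)$. Define
$$r(\tau)=\liminf_{j\to\infty}\frac{\mathbb E_{\mathbb Q}|G_{t(\tau)}\psi(m_{t(\tau)})|}{\sqrt n},\qquad u=\frac{r^2}2 .$$
The function $u$ is bounded, by (3) and (4). We have $u(0)=0$ because $G_0=0$. We have $u(1)\le\mathsf{ALG}-\varepsilon$ because $\mathbb Q(S)=1$.

Fix $\tau_0<\tau_1$, and use subscripts $0,1$ for the values of $t,p,q,a,b,r,u$ at these parameters. Under $\mathbb Q$, take
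$$A=G_{t_0},\qquad B=G_{t_1}-G_{t_0},\qquad x=m_{t_0},\qquad v=m_{t_1}-m_{t_0}.$$
By (12) at $t=t_0$, each of $|x|^2$, $\langle x,x+v\rangle$ and $\langle x+v,x+\tilde v\rangle$ tends to $q_0$ in probability. By (12) at $t=t_1$, $|x+v|^2\to q_1$. Thus (5) holds, and Proposition 5 with $\beta=r_0$ gives
$$r_1\sqrt{r_0^2+\omega^2}\ \ge\ 2u_0+\omega\sqrt{b_1-b_0}-\sqrt{(q_1-q_0)\big(2u_0(a_1-a_0)+a_1\omega^2\big)/\alpha}.$$
The left side is at most $u_1+u_0+\omega^2/2$. Maximizing over $\omega$ and using (1), we obtain
$$u_1-u_0\ \ge\ \Phi(u_0,a_1;\ q_1-q_0,\ a_1-a_0,\ b_1-b_0).\tag{13}$$

The functions $q,a,b$ are Lipschitz in $\tau$. Taking $\omega=0$ shows that the right side of (13) is at least $-C(\tau_1-\tau_0)$, so $u$ is tame. Divide (13) by $\tau_1-\tau_0$ and let $\tau_1\downarrow\tau_0$. Since $\Phi$ is homogeneous and continuous, $\dot u\ge\Phi_\gamma(\tau,u)$ almost everywhere. Lemma 4 now gives $u(1)\ge\mathsf{ALG}$, a contradiction. This proves (a).

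**Lipschitz algorithms.** Write a pair with correlation $t$ as $\sqrt t\,G^0+\sqrt{1-t}\,G^i$, $i=1,2$, where $G^0,G^1,G^2$ are independent standard Gaussian matrices. If $\mathcal A$ is $M/\sqrt d$-Lipschitz, the overlap of its two outputs is a $2M/\sqrt d$-Lipschitz function of $(G^0,G^1,G^2)$. By Gaussian concentration, $\mathcal A$ is $(c,2e^{-c^2d/(8M^2)})$ overlap concentrated. So (b) follows from (a). ∎

## 5. Proof of Theorem 2

This section is not needed for Theorem 1. We show that $p\,e(q)$ is a subsolution along every graph, and a solution along one limit of graphs. The functions $\xi,g$ and their derivatives are evaluated at $q$.

For $q>0$ and $w,k\ge0$, let $\Psi(q,w,k)=\sup_{z>0}J(z)$, where
$$J(z)=\frac{\xi'}{2(1+z)}-\frac{\xi''}{\xi'}\,wz-\frac{\xi'}{2\alpha z}+k\Big(\frac{\xi}{2(1+z)}-w(1+z)\Big).$$
Consider a path parametrized by $q$, with $p>0$. Substituting $z=as$ in (1) gives
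$$\Phi_\gamma(q,pw)=p'w+p\,\Psi(q,w,p'/p).\tag{14}$$
In particular, the equation defining $e$ on $[q_*,1]$ is $e'=\Psi(q,e,0)$.

**Lemma 6.** *Let $q,T>0$, $w=\mathcal E(q,T)$ and $k_T=\frac12(1/T-g'/g)$. Then $k\mapsto\Psi(q,w,k)$ attains its minimum over $k\ge0$ at $\max(k_T,0)$. If $k_T\ge0$, the minimum equals $(\partial_q+\partial_T)\mathcal E(q,T)$.*

*Proof.* First let $w>0$. Put $\rho=\sqrt{2w/\xi}\in(0,1)$ and $z_0=1/\rho-1$. The definition of $\mathcal E$ gives $\xi'/\alpha=\xi(1-\rho)^2/T$. The coefficient of $k$ in $J$ decreases in $z$ and vanishes at $z_0$. The function
$$z^2J'(z)=\frac{\xi'}{2\alpha}-\frac{(\xi'+k\xi)z^2}{2(1+z)^2}-\Big(\frac{\xi''}{\xi'}+k\Big)wz^2$$
also decreases in $z$. Substitution gives
$$J(z_0)=\frac{\rho\xi}2\Big[\frac{\xi'}\xi-(1-\rho)\Big(\frac{\xi''}{\xi'}+\frac1T\Big)\Big]=(\partial_q+\partial_T)\mathcal E,\qquad z_0^2J'(z_0)=\xi(1-\rho)^2(k_T-k).$$
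Thus $\Psi\ge(\partial_q+\partial_T)\mathcal E$ for every $k$. If $k_T\ge0$, equality holds at $k=k_T$, because $z_0$ then maximizes $J$. If $k_T<0$, the supremum for $k=0$ may be restricted to $z\le z_0$. There the coefficient of $k$ is nonnegative, so $\Psi(q,w,k)\ge\Psi(q,w,0)$.

Now let $w=0$, so that $1/T\le\xi'/(\alpha\xi)$ and $\nabla\mathcal E=0$. The second line of (1) gives
$$\Psi(q,0,k)=\tfrac12\big(\sqrt{\xi'+k\xi}-\sqrt{\xi'/\alpha}\big)_+^2,$$
which is nondecreasing in $k$. If $k_T\ge0$, it vanishes at $k_T$, because $\xi'/\xi+k_T\le g'/g+2k_T=1/T$. ∎

**The equation for $e$.** We claim that, for $0<q<1$ and $q\ne q_*$,
$$e'(q)=\min_{k\ge0}\Psi(q,e(q),k),\qquad\text{with the minimum attained at }k=\begin{cases}\frac12(1/q-g'/g),&q<q_*,\\0,&q>q_*.\end{cases}\tag{15}$$
For $q<q_*$, the function $g(q)/q$ is decreasing, so this is Lemma 6 with $T=q$.

For $q>q_*$, put $\bar T=g/g'$ and $\bar e(q)=\mathcal E(q,\bar T(q))$. We have $\bar T(q_*)=q_*$. If $q_*>0$, this is the first-order condition for $q_*$. If $q_*=0$, it holds as a limit, since then $g(0)=0$. Hence $\bar e(q_*)=e(q_*)$. Also $\bar T'=1-gg''/(g')^2\le1$ and $\partial_T\mathcal E\le0$, so Lemma 6 gives
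$$\bar e'\ge(\partial_q+\partial_T)\mathcal E(q,\bar T)=\Psi(q,\bar e,0).$$
The zero function is a subsolution of the same equation. By Lemma 3, $0\le e\le\bar e$ on $[q_*,1]$. Therefore $e(q)=\mathcal E(q,T)$ for some $T\ge\bar T(q)$. For this $T$ we have $k_T\le0$, and Lemma 6 proves (15).

**Lower bound.** Let $p(q)$ be any nondecreasing, absolutely continuous control on $[\theta,1]$, with $p(\theta)=0$, $p>0$ on $(\theta,1]$ and $p(1)=1$. By (14) and (15), $(pe)'\le\Phi_\gamma(q,pe)$. By Lemma 3, the solution $\phi$ ends at a value at least $e(1)$. Hence $\mathsf{ALG}\ge e(1)$. This argument covers every control allowed in the definition of $\mathsf{ALG}$ in [MS2].

**Upper bound.** If $q_*=0$, set $\chi_*=0$. Otherwise $g(0)>0$, and we put $c=q_*/g(q_*)$. The function
$$p_*(q)=\sqrt{\frac{q}{c\,g(q)}}$$
increases strictly from $0$ to $1$ on $[0,q_*]$, and $p_*'/p_*$ is the minimizer in (15). Let $\chi_*$ be its inverse.

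In this case $\chi_*(p)$ is the least nonnegative solution of $q=cp^2g(q)$. It is therefore the limit of the iterates of $f\mapsto cp^2g(f)$ started from $f=0$. These iterates are polynomials in $p$ whose coefficients are nonnegative and nondecreasing from one iterate to the next. So in both cases $\chi_*$ is a power series with nonnegative coefficients and $\chi_*(1)=q_*$.

The functions $\chi_j(p)=\chi_*(p)+(1-q_*)p^j$ are profiles. Their graphs converge uniformly to the path $\gamma$ that follows the graph of $\chi_*$ to $(1,q_*)$ and then the segment from $(1,q_*)$ to $(1,1)$.

Along $\gamma$, the absolutely continuous function $u=p\,e(q)$ starts at $0$ and solves $\dot u=\Phi_\gamma(\tau,u)$. Where $q>0$, this follows from (14), (15) and homogeneity. If $q_*=0$, the first piece of $\gamma$ has $q\equiv0$, and there both sides equal $\dot p\,\xi(0)/2$. Lemma 4 gives $e(1)=u(1)\ge\mathsf{ALG}$. ∎
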